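\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\KL}{\mathrm{L}^K}
\newcommand{\dCI}{d_{\mathrm{CI}}}
\newcommand{\dGHP}{d_{\mathrm{GHP}}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\dP}{d_{\mathrm{P}}}
\newcommand{\con}{_{\mathrm{con}}}
\newcommand{\cov}{_{\mathrm{cov}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\define}[1]{\textbf{#1}}

\title{Stability and Consistency of Kernel Linkage via Monotonicity}
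\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kernel linkage is a multiparameter hierarchical clustering method that contains degree-Rips as a special case. Rolle and Scoccola proved that it is stable in the Gromov--Hausdorff--Prokhorov distance, and that suitable one-parameter slices of it are consistent. We give shorter proofs of both statements, in their full generality and with the same Lipschitz constants. Stability follows by integrating one pointwise inequality between kernels. Consistency follows by applying Hoeffding's inequality to each sample point at two density levels. The second proof is independent of the first, and it needs no regularity of the slice beyond monotonicity.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $f$ be a probability density on $\bbR^d$. As $r$ decreases, the connected components of $\{f \geq r\}$ appear, grow, and merge. They form a hierarchical clustering $H(f)$ \citep{hartigan75}, which one would like to recover from a sample.

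Many algorithms for this task estimate the density at each sample point with a kernel $K$ and a bandwidth $s$, discard the points where the estimate is below a threshold $k$, and join the remaining points when they are within distance $t$. \citet{rs} keep all three parameters, and call the outcome the \emph{kernel linkage} $\KL$. The uniform kernel with $s=t$ gives the degree-Rips hierarchical clustering $\DR$, and restricting further to a line $\lambda$ of negative slope gives \emph{$\lambda$-linkage}. Their main result has two parts: kernel linkage is stable, and its slices, including $\lambda$-linkage, are consistent.

This paper simplifies the proofs of both parts.
\begin{itemize}
\item We prove stability for all kernels at once, by comparing two kernel functions pointwise before integrating.
\item We prove consistency by comparing the sample directly with $H(f)$. Apart from textbook measure theory and topology, the only tool is Hoeffding's inequality.
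\end{itemize}
We do not revisit the separate results of \citet{rs} on flattening a hierarchical clustering.

\subsection{Stability}

Inputs are compared in the Gromov--Hausdorff--Prokhorov distance $\dGHP$, and outputs in the correspondence-interleaving distance $\dCI$. All definitions are recalled below.

\begin{result}[Theorem~\ref{stability} and Corollary~\ref{slices}] \label{result-stability}
For every kernel, kernel linkage is uniformly continuous on compact metric probability spaces. For the uniform kernel it is $2$-Lipschitz. Hence $\DR$ is $2$-Lipschitz, and $\lambda$-linkage, parameterized by $k$, is $\max(2|\sigma|,1)$-Lipschitz when $\lambda$ has slope $\sigma$.
\end{result}

The original proof writes a density estimate as an integral of measures of balls, using a generalized inverse of $K$. It then rescales the variable of integration, converts the resulting multiplicative error into an additive one, and takes a limit to treat the uniform kernel. We replace these steps with a distinction between two cases. Away from its center, a slightly wider kernel absorbs a small displacement. Near its center, a kernel is almost constant.

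\subsection{Consistency}

An algorithm is CI-consistent if its output on a large sample is, with high probability, closely interleaved with $H(f)$.

\begin{result}[Theorem~\ref{consistency} and Corollary~\ref{hartigan}] \label{result-consistency}
Let $f$ be continuous and compactly supported. The slices of kernel linkage along any admissible family of curves, indexed by density, are CI-consistent with respect to $f$. They are also Hartigan consistent. In particular, this holds for $\lambda$-linkage.
\end{result}

The difficulty is that the bandwidth changes along the slice, so that a continuum of density estimators is involved. The original proof handles this with eight lemmas in addition to Result~\ref{result-stability}. It introduces the kernel linkage of the population, compares it with $H(f)$ through an implicit equation for the level at which each point enters, and uses Prokhorov convergence of empirical measures to reach the sample. Lower bounds on the derivatives of the curve then turn three-parameter interleavings into one-parameter ones.

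None of these steps is needed. The sets of retained points are nested, so to know that a sample point $x$ enters at about the level $f(x)$, it suffices to check that $x$ is absent at level $f(x)+\epsilon$ and present at level $f(x)-\epsilon$. Given $x$, each check concerns one average of independent bounded variables. Once the at most $2n$ checks succeed, each direction of the interleaving takes one line.

\subsection{Related Work}

The framework and the statements of Results~\ref{result-stability} and~\ref{result-consistency} are due to \citet[Sections 3, 4, and A.3]{rs}. We keep several elementary steps that occur in their proofs: moving chains across a correspondence, integrating the Prokhorov inequality, joining nearby points by segments, the standard bias and covering arguments, and the deduction of Hartigan consistency. The chain argument also underlies the stability of single-linkage \citep{cm}. Degree-Rips was introduced by \citet{lw}. \citet[Section 6.5]{scoccola} lifts Result~\ref{result-stability} to filtrations, and \citet{bl} prove Prokhorov stability results for bifiltrations defined by measures of balls.

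Trapping estimated level sets between true ones is a standard route to consistency; see \citet{cd}, \citet{cgos}, \citet{wlr}, and \citet{sst}. Closest to our argument is that of \citet{bmt}, who obtain such inclusions from concentration inequalities for a kernel estimate with a single bandwidth. \citet{ebw} study a notion of convergence close to CI-consistency. Replacing a data-dependent bandwidth with two bandwidths determined by $f(x)$ is a classical idea for nearest-neighbor density estimates \citep{my,dw}, which correspond to slices with $k$ fixed. Our observation is that this idea works for every monotone slice and every kernel, and that little else is then required.

\section{Hierarchical Clustering}

This section recalls the definitions of \citet{rs}, and proves the one lemma common to our two arguments.

\subsection{Clusterings and Interleavings}

A \define{clustering} of a set $X$ is a collection of pairwise disjoint non-empty subsets, called clusters. We write $\mathcal{A} \preceq \mathcal{B}$ if each cluster of $\mathcal{A}$ lies in a cluster of $\mathcal{B}$. The least clustering is $\emptyset$ and the greatest is $\{X\}$.

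\begin{definition}
Let $P$ be a product of $n$ real intervals, each with the usual order or the opposite order. A \define{hierarchical clustering} of $X$ is an order-preserving map $H$ from $P$ to the clusterings of $X$. We always extend $H$ to $\bbR^n$, ordered in the same way: for $p \notin P$, we put $H(p)=\{X\}$ if $p$ is above some element of $P$, and $H(p)=\emptyset$ otherwise.
\end{definition}

A \define{correspondence} is a set $R \subseteq X \times Y$ that projects onto both factors. If $(x,y)\in R$, we call $x$ and $y$ \define{partners}. Taking preimages pulls clusterings of $X$ and of $Y$ back to $R$. For clusterings on opposite sides of $R$, we write $\mathcal{A} \preceq_R \mathcal{B}$ if the pullbacks satisfy $\preceq$. Pulling back preserves order, so the relations $\preceq$ and $\preceq_R$ can be composed.

\begin{definition}
Hierarchical clusterings $H$ of $X$ and $E$ of $Y$ are $(\epsilon_1,\dots,\epsilon_n)$-\define{interleaved} with respect to $R$ if
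\[
H(p) \preceq_R E(p') \quad\text{and}\quad E(p) \preceq_R H(p') \qquad \text{for all } p \in \bbR^n .
\]
Here $p'_i=p_i+\epsilon_i$ in a coordinate with the usual order, and $p'_i=p_i-\epsilon_i$ in a coordinate with the opposite order. The \define{correspondence-interleaving distance} $\dCI(H,E)$ is the infimum of the $\epsilon\geq 0$ for which some $R$ gives an $(\epsilon,\dots,\epsilon)$-interleaving.
\end{definition}

\subsection{Single-Linkage}

Let $A$ be a subset of a metric space $Z$. A \define{$t$-chain} in $A$ is a finite sequence in $A$ whose consecutive terms are at distance at most $t$. The \define{single-linkage} clustering $\SL(A)(t)$ partitions $A$ into classes of points joined by $t$-chains in $A$. We regard it as a clustering of any set containing $A$. It is monotone in both $A$ and $t$.

Write $A^\delta$ for the open $\delta$-neighborhood of $A$. For non-empty compact $X,Y\subseteq Z$, the \define{Hausdorff distance} $\dH(X,Y)$ is the infimum of the $\delta$ with $X\subseteq Y^\delta$ and $Y\subseteq X^\delta$. The \define{closest point correspondence} consists of the pairs $(x,y)$ in which $y$ is a nearest point of $Y$ to $x$, or $x$ is a nearest point of $X$ to $y$. From now on, $R$ denotes this correspondence. Partners under $R$ are at distance at most $\dH(X,Y)$.

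\begin{lemma} \label{chains}
Suppose $\dH(X,Y)\leq\delta$, and let $A\subseteq X$ and $B\subseteq Y$. If $B$ contains all partners of points of $A$, then $\SL(A)(t)\preceq_R \SL(B)(t+2\delta)$ for all $t>0$.
\end{lemma}

\begin{proof}
Take $(x,y),(x',y')\in R$ and a $t$-chain in $A$ from $x$ to $x'$, repeating a term if there is only one. Replace the first term with $y$, the last with $y'$, and every other term with any of its partners. This gives a $(t+2\delta)$-chain in $B$.
\end{proof}

\subsection{Kernel Linkage and Its Slices}

A \define{kernel} is a non-increasing, right-continuous $K:[0,\infty)\to[0,\infty)$ whose integral is positive and finite. The \define{uniform kernel} is the indicator function of $[0,1)$. A \define{metric probability space} is a metric space with a Borel probability measure. Finite metric spaces carry the uniform measure by default.

\begin{definition}
For a metric probability space $(M,\mu)$ and $s,t,k>0$, put
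\[
(\mu * K_s)(x)=\int K\!\left(\frac{d_M(x,z)}{s}\right)\dd\mu(z),
\qquad
M_{[s,k]}=\{x\in M:(\mu*K_s)(x)\geq k\}.
\]
The \define{kernel linkage} of $M$ is $\KL(M)(s,t,k)=\SL(M_{[s,k]})(t)$, where $k$ has the opposite order. For the uniform kernel, \define{degree-Rips} is $\DR(M)(s,k)=\KL(M)(s,s,k)$.
\end{definition}

The extension of $\KL(M)$ equals $\emptyset$ if $s\leq0$ or $t\leq0$, and it equals $\{M\}$ if $s,t>0$ and $k\leq0$. A \define{slice} is a composite $\KL(M)\circ\gamma$, where $\gamma$ is an order-preserving map from an interval to the parameter space.

\begin{example} \label{lines}
Let $\lambda$ be the line $k=k_0+\sigma s$, $t=s$, where $k_0>0>\sigma$. Parameterize its part in the positive orthant by $k$ or by $s$:
\[
\lambda\con(r)=\left(\frac{k_0-r}{|\sigma|},\frac{k_0-r}{|\sigma|},r\right),
\qquad
\lambda\cov(r)=(r,r,k_0+\sigma r).
\]
For the uniform kernel, the two slices are the two versions of \define{$\lambda$-linkage}. Their extensions are obtained by evaluating the extension of $\KL(M)$ on the same formulas, for all $r\in\bbR$.
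\end{example}

\section{Stability}

The \define{Prokhorov distance} $\dP(\mu,\nu)$ is the infimum of the $\delta>0$ such that $\mu(A)\leq\nu(A^\delta)+\delta$ and $\nu(A)\leq\mu(A^\delta)+\delta$ for every Borel set $A$. For compact metric probability spaces $(M,\mu)$ and $(N,\nu)$, the \define{Gromov--Hausdorff--Prokhorov distance} $\dGHP(M,N)$ is the infimum of $\max(\dH(M,N),\dP(\mu,\nu))$ over all ways of embedding both isometrically in one metric space.

\subsection{Stability of Kernel Linkage}

We measure how flat $K$ is at the origin by numbers $a>0$ and $\eta\geq0$ such that
\begin{equation} \label{flat}
K(u)\geq K(0)-\eta \qquad\text{for } 0\leq u<a .
\end{equation}
By right-continuity, every $\eta>0$ admits such an $a$. For the uniform kernel, we can take $\eta=0$ and $a=1$.

\begin{lemma} \label{comparison}
Assume \eqref{flat}. Let $\mu,\nu$ be Borel probability measures on $Z$ with $\dP(\mu,\nu)<\delta$, and let $d_Z(x,y)\leq\delta$. If $s>0$ and $s'=s+2\delta/a$, then
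\[
(\mu*K_s)(x)\leq(\nu*K_{s'})(y)+\eta+K(0)\delta .
\]
\end{lemma}

\begin{proof}
Let $g(z)=K(d_Z(x,z)/s)$ and $h(w)=K(d_Z(y,w)/s')$. We claim that
\[
g(z)-\eta\leq h(w) \qquad\text{whenever } d_Z(z,w)<\delta .
\]
Put $u=d_Z(y,w)/s'$. If $u<a$, then $h(w)\geq K(0)-\eta\geq g(z)-\eta$. If $u\geq a$, then $d_Z(x,z)\geq us'-2\delta\geq us$, so $g(z)\leq K(u)=h(w)$.

By the claim, $\{g-\eta>c\}^\delta\subseteq\{h>c\}$ for every $c$. Hence
\[
\int g\dd\mu-\eta
\leq\int_0^{K(0)}\mu\{g-\eta>c\}\dd c
\leq\int_0^{K(0)}\bigl(\nu\{h>c\}+\delta\bigr)\dd c
=\int h\dd\nu+K(0)\delta . \qedhere
\]
\end{proof}

\begin{theorem} \label{stability}
Assume \eqref{flat}. For all compact metric probability spaces $M$ and $N$,
\[
\dCI\bigl(\KL(M),\KL(N)\bigr)\leq\eta+\max\bigl(2/a,\,2,\,K(0)\bigr)\cdot\dGHP(M,N).
\]
Consequently, $\KL$ is uniformly continuous for every kernel, and $2$-Lipschitz for the uniform kernel.
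\end{theorem}

\begin{proof}
Let $\delta>\dGHP(M,N)$, and embed the two spaces so that $\dH,\dP<\delta$. Put $s'=s+2\delta/a$ and $k'=k-\eta-K(0)\delta$. If $s,t,k'>0$, then $N_{[s',k']}$ contains all partners of points of $M_{[s,k]}$ by Lemma~\ref{comparison}, so Lemma~\ref{chains} gives
\[
\KL(M)(s,t,k)\preceq_R\KL(N)(s',t+2\delta,k').
\]
For all other $(s,t,k)$, the left side is $\emptyset$ or the right side is $\{N\}$. By symmetry, we have a $(2\delta/a,\,2\delta,\,\eta+K(0)\delta)$-interleaving, which proves the inequality. The last two assertions follow from the choices of $\eta$ and $a$ listed after \eqref{flat}.
\end{proof}

\subsection{Stability of Slices}

\begin{corollary} \label{slices}
Degree-Rips is $2$-Lipschitz. If $\lambda$ has slope $\sigma$, then $\lambda$-linkage is $\max(2|\sigma|,1)$-Lipschitz for $\lambda\con$, and $\max(1/|\sigma|,2)$-Lipschitz for $\lambda\cov$.
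\end{corollary}

\begin{proof}
For the uniform kernel, the interleaving just constructed shifts $(s,t,k)$ by $(2\delta,2\delta,-\delta)$. This preserves the plane $s=t$, which proves the first claim. A step of size $\epsilon$ along $\lambda\con$ shifts the parameters by $(\epsilon/|\sigma|,\epsilon/|\sigma|,-\epsilon)$, and a step along $\lambda\cov$ shifts them by $(\epsilon,\epsilon,-|\sigma|\epsilon)$. When $\epsilon$ is $\delta$ times the stated constant, the step goes at least as far as $(2\delta,2\delta,-\delta)$ in every coordinate.
\end{proof}

\section{Consistency} \label{consistency-section}

Fix a continuous probability density $f:\bbR^d\to\bbR$ with compact support $S$, and let $\mu_f$ be the associated measure. Put $F_r=\{x\in S:f(x)\geq r\}$. The \define{density-contour hierarchical clustering} $H(f)$ sends $r\in(0,\infty)^{\op}$ to the set of connected components of $F_r$. Let $X_n=\{x_1,\dots,x_n\}$ be an i.i.d.\ sample from $f$, with empirical measure $\mu_n$. Almost surely, the $x_i$ are distinct and lie in $S$.

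\subsection{Notions of Consistency and Families of Curves}

\begin{definition}
An algorithm $\mathbb{A}^\theta$ with parameter $\theta$ is \define{CI-consistent} with respect to $f$ if there is a sequence $\theta_n$ with the following property. For each $\epsilon>0$, with probability tending to $1$, $\mathbb{A}^{\theta_n}(X_n)$ and $H(f)$ are $\epsilon$-interleaved with respect to the closest point correspondence $R\subseteq X_n\times S$.

It is \define{Hartigan consistent} \citep{hartigan81} if there is a sequence $\theta_n$ such that, for each $r>0$ and distinct $A,A'\in H(f)(r)$, the smallest clusters of $\mathbb{A}^{\theta_n}(X_n)$ containing $A\cap X_n$ and $A'\cap X_n$ are disjoint with probability tending to $1$. (If one of these intersections is empty, we take its smallest cluster to be empty.)
\end{definition}

To compare a slice with $H(f)$, one indexes it by density. Let
\[
v_s=\int_{\bbR^d}K(\|x\|/s)\dd x=s^dv_1 .
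\]
This indexing, here as in \citet{rs}, presupposes that $v_1$ is finite.

\begin{definition}
A \define{normalized curve} is an order-preserving map from $(0,\infty)^{\op}$ to the parameter space of $\KL$ that has the form
\[
r\mapsto\bigl(s(r),\,t(r),\,r\,v_{s(r)}\bigr).
\]
Thus $s$ and $t$ are positive and non-increasing, and $r\,v_{s(r)}$ is non-decreasing. A family of normalized curves is \define{fine} if, for all $\epsilon,b>0$, some member has $s(\epsilon),t(\epsilon)\leq b$.
\end{definition}

\begin{example} \label{admissible}
\citet{rs} consider order-preserving curves $\gamma=(\gamma_s,\gamma_t,\gamma_k)$ defined on intervals $(0,\ell)^{\op}$, with $\ell\leq\infty$. They call a family of these \define{admissible} under three conditions:
\begin{enumerate}
\item each component of each curve is $C^1$ with nowhere vanishing derivative;
\item each curve has $\gamma_k\to0$ at $0$ and $\gamma_s\to0$ at $\ell$;
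\item for every $b>0$, some curve has $\gamma_s,\gamma_t<b$ everywhere.
\end{enumerate}
For instance, the lines $\lambda\con$ of Example~\ref{lines} form an admissible family. By the first two conditions, $\varphi=\gamma_k/v_{\gamma_s}$ is continuous and strictly increasing, with limits $0$ and $\infty$. Their consistency theorem concerns the curves $\overline{\gamma}=\gamma\circ\varphi^{-1}$. These are normalized by construction, and they form a fine family by the third condition.
\end{example}

\subsection{Consistency of Slices}

\begin{theorem} \label{consistency}
The algorithm $X\mapsto\KL(X)\circ\gamma$, with $\gamma$ ranging over a fine family of normalized curves, is CI-consistent with respect to $f$. In particular, this holds for the curves $\overline{\gamma}$ of any admissible family.
\end{theorem}

We first make our choices. Let $\omega(u)=\sup\{|f(x)-f(y)|:\|x-y\|\leq u\}$. This is bounded, and it tends to $0$ as $u\to0$. A change of variables and dominated convergence give
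\[
\sup_x\left|\frac{(\mu_f*K_s)(x)}{v_s}-f(x)\right|
\leq\frac1{v_1}\int_{\bbR^d}K(\|z\|)\,\omega(s\|z\|)\dd z
\longrightarrow0 \qquad (s\to0).
\]
Fix $\epsilon>0$. Choose $b>0$ so that $\omega(2b)\leq\epsilon$, and so that the supremum above is at most $\epsilon/3$ for all $s\leq b$. Choose a curve in the family with $s(\epsilon),t(\epsilon)\leq b$, and put $m=\max f+\epsilon$. The slice of the sample is
\[
E(r)=\SL(V_r)(t(r)),
\qquad
V_r=\bigl\{x\in X_n:(\mu_n*K_{s(r)})(x)\geq r\,v_{s(r)}\bigr\}.
\]
Because the curve preserves order, $V_r$ shrinks as $r$ grows.

\begin{lemma} \label{sandwich}
With probability tending to $1$ as $n\to\infty$,
\begin{equation} \label{inclusions}
X_n\cap F_{r+\epsilon}\subseteq V_r\subseteq F_{r-\epsilon}
\qquad\text{for all } r\geq\epsilon .
\end{equation}
\end{lemma}

\begin{proof}
Since the $V_r$ are nested, it suffices that, for every $i$,
\begin{equation} \label{checks}
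x_i\notin V_{f(x_i)+\epsilon},
\qquad\text{and}\qquad
x_i\in V_{f(x_i)-\epsilon}\ \text{ if } f(x_i)\geq2\epsilon .
\end{equation}
Condition on $x_i$, and let $r\in[\epsilon,m]$ be the level in one of these checks. Then $r$ is fixed, and $x_i\in V_r$ if and only if $Y\geq r$, where
\[
Y=\frac1n\sum_{j=1}^n\frac{K(\|x_i-x_j\|/s(r))}{v_{s(r)}} .
\]
So the check can fail only if $|Y-f(x_i)|\geq\epsilon$.

The summands are conditionally independent and lie in $[0,c]$, where $c=K(0)/v_{s(m)}$. Those with $j\neq i$ have mean $(\mu_f*K_{s(r)})(x_i)/v_{s(r)}$, which is within $\epsilon/3$ of $f(x_i)$. The remaining summand changes the mean of $Y$ by at most $c/n$. Hence, for $n\geq3c/\epsilon$, failure requires $Y$ to differ from its conditional mean by at least $\epsilon/3$.

The inequality of \citet{hoeffding} states that an average of $n$ independent $[0,c]$-valued variables differs from its mean by at least $u$ with probability at most $2e^{-2nu^2/c^2}$. There are at most $2n$ checks, so \eqref{checks} fails for some $i$ with probability at most $4n\,e^{-2n\epsilon^2/(9c^2)}$, which tends to $0$.
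\end{proof}

\begin{lemma} \label{components}
For $r,t>0$, we have $H(f)(r)\preceq\SL(F_r)(t)$. For all $r\in\bbR$, we have $\SL(F_{r+\epsilon})(2b)\preceq H(f)(r)$.
\end{lemma}

\begin{proof}
The clusters of $\SL(F_r)(t)$ partition $F_r$ into relatively open sets, so each component of $F_r$ lies in one of them. The second claim is trivial for $r\leq0$. For $r>0$, it holds because a segment of length at most $2b$ that starts in $F_{r+\epsilon}$ stays in $F_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{consistency}]
Let $\delta=t(m)/3$. Cover $S$ by finitely many open balls of radius $\delta/2$ centered in $S$. Each has positive measure, so with probability tending to $1$ each contains a sample point. Thus, with probability tending to $1$, we have both $\dH(X_n,S)\leq\delta$ and \eqref{inclusions}. We show that $E$ and $H(f)$ are then $3\epsilon$-interleaved with respect to $R$.

Let $r\in[\epsilon,m]$, so that $3\delta\leq t(r)\leq b$. The values of $f$ at partners differ by at most $\omega(\delta)\leq\epsilon$. So, by \eqref{inclusions}, the partners in $X_n$ of points of $F_{r+2\epsilon}$ lie in $V_r$, and the partners in $S$ of points of $V_r$ lie in $F_{r-2\epsilon}$. Lemmas~\ref{chains} and~\ref{components} give
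\begin{gather*}
H(f)(r+2\epsilon)\;\preceq\;\SL(F_{r+2\epsilon})(\delta)\;\preceq_R\;E(r),\\
E(r)\;\preceq_R\;\SL(F_{r-2\epsilon})(2b)\;\preceq\;H(f)(r-3\epsilon).
\end{gather*}
The relations between the outer terms also hold for $r>m$, since $F_{r+2\epsilon}$ and $V_r\subseteq F_{r-\epsilon}$ are then empty. Hence, for all $r>0$,
\[
H(f)(r+3\epsilon)\preceq_R E(r+\epsilon)\preceq E(r)
\qquad\text{and}\qquad
E(r+3\epsilon)\preceq_R H(f)(r).
\]
For $r\leq0$, both $E(r)$ and $H(f)(r)$ are greatest clusterings, and there is nothing to check.

It remains to choose one sequence of parameters for all $\epsilon$. Taking $\epsilon=1/j$, we get curves $\gamma^j$ and integers $n_1<n_2<\cdots$ such that, for $n\geq n_j$, the slice along $\gamma^j$ is $(3/j)$-interleaved with $H(f)$ with probability at least $1-1/j$. Use $\gamma^j$ for $n_j\leq n<n_{j+1}$.
\end{proof}

\begin{corollary} \label{hartigan}
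The algorithms of Theorem~\ref{consistency} are Hartigan consistent with respect to $f$. In particular, $\lambda$-linkage is Hartigan consistent.
\end{corollary}

The deduction is that of \citet{rs}; we include it in Appendix~\ref{details}.

\begin{remark}
Fine families need not come from admissible ones. The curves $r\mapsto(s,t,rv_s)$, with $s,t>0$ constant, form a fine family, and give the plug-in algorithm. For fixed $\alpha>0$, so do the curves with $s(r)=(k/(rv_1))^{1/d}$ and $t(r)=\alpha s(r)$, indexed by $k>0$. With the uniform kernel, these give the robust single-linkage of \citet{cd}, indexed by density. One argument therefore covers vertical, horizontal, and sloped slices.
\end{remark}

\section{Conclusions}

Stability of kernel linkage depends only on the monotonicity of the kernel and its continuity at the origin. Consistency of a slice comes from the nesting of its vertex sets, and it holds whether or not the slice is stable.

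As in the original theorem, our sequence of curves may depend on $f$, and we have not optimized rates. A natural question is which curves attain the optimal rates that \citet{wlr} obtain with a single bandwidth.

\appendix

\section{Missing Details} \label{details}

\begin{proof}[Proof of Corollary~\ref{hartigan}]
Let $A\neq A'$ be components of $F_r$. For $0<\epsilon<r/2$, let $B_\epsilon$ and $B'_\epsilon$ be the components of $F_{r-2\epsilon}$ that contain them. A nested intersection of compact connected subsets of $\bbR^d$ is connected. So $\bigcap_\epsilon B_\epsilon$ is a connected subset of $F_r$ containing $A$, and therefore equals $A$. We can thus fix $\epsilon$ with $A'\not\subseteq B_\epsilon$, and then $B_\epsilon\cap B'_\epsilon=\emptyset$.

With probability tending to $1$, the output $E$ of the algorithm is $\epsilon$-interleaved with $H(f)$, so that
\[
H(f)(r)\preceq_R E(r-\epsilon)\preceq_R H(f)(r-2\epsilon).
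\]
Each sample point is its own partner. Hence there are $C,C'\in E(r-\epsilon)$ with $A\cap X_n\subseteq C\subseteq B_\epsilon$ and $A'\cap X_n\subseteq C'\subseteq B'_\epsilon$. These clusters are disjoint, and so are the smallest clusters containing $A\cap X_n$ and $A'\cap X_n$. Finally, reindexing a slice does not change its set of clusters, so the claim for $\lambda$-linkage follows from Example~\ref{admissible}.
\end{proof}

\end{document}
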